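\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On the Gray--Vanhecke problem for causal diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the counterpart of the Gray--Vanhecke volume problem for causal diamonds. In every dimension, a spacetime whose small diamonds have the volumes of those in a Lorentzian space form is locally isometric to that space form. In dimension $n\ge3$, the same statement for the areas of the edges of the diamonds holds if and only if $n\ne4$. In dimension four the areas force conformal flatness, and conformally flat plane waves have exactly the Minkowskian areas. We also prove that the null energy condition is equivalent to a local lower bound for the volumes of diamonds by de Sitter volumes, and we obtain a rigidity theorem for upper bounds. The proofs rest on exact formulas for diamonds which collapse onto a null geodesic.
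\end{abstract}

\maketitle

\section{Introduction}

A basic question in comparison geometry is how much of a metric can be recovered from volumes. Gray and Vanhecke \cite{GV} conjectured that \textit{a Riemannian manifold is flat if all its small geodesic balls have Euclidean volume.} In a spacetime the role of balls is played by causal diamonds. Their volumes are the basic observables of causal set theory \cite{My,Su}, and the areas of their edges enter Jacobson's derivation of the Einstein equation \cite{Ja}. This leads to the following problem: \textit{must a spacetime be flat if all its small causal diamonds have Minkowskian volume, or if all their edges have Minkowskian area?} We answer both questions in all dimensions.

By a spacetime $(M^n,g)$ we mean a smooth connected time-oriented Lorentzian manifold of signature $(-,+,\dots,+)$. No completeness or causality condition is imposed. In a convex normal neighborhood $U$ put
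\[
\Gamma(p,q)=-g(\exp_p^{-1}q,\exp_p^{-1}q).
\]
Write $p\ll q$ if $\exp_p^{-1}q$ is future timelike, and then let $\tau=\tau(p,q)=\Gamma(p,q)^{1/2}$. The \emph{diamond} of $p$ and $q$ is $\{z\in U:p\ll z\ll q\}$. Its \emph{edge} is the intersection of the future light cone of $p$ with the past light cone of $q$. We denote the volume of the diamond by $\Vol(p,q)$ and the $(n-2)$-dimensional area of the edge by $\Area(p,q)$. In constant sectional curvature $K$ these are functions $V_K(\tau)$ and $A_K(\tau)$ of $\tau$ alone. De Sitter space corresponds to $K>0$.

A statement holds \emph{for small diamonds} if each point has a neighborhood $O$ such that it holds for all $p\ll q$ in $O$. The choice of $U$ does not matter when $O$ is small. Our first theorem settles the volume problem.

\begin{thm}\label{volume}
Let $(M^n,g)$ be a spacetime, $n\ge2$, and let $K\in\mathbb R$. If
\[
\Vol(p,q)=V_K(\tau(p,q))
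\]
for small diamonds, then $g$ has constant sectional curvature $K$. More generally, if $n\ge3$ and the volume of small diamonds depends only on $p$ and $\tau(p,q)$, then $g$ has constant sectional curvature.
\end{thm}

\begin{rem}
Myrheim \cite{My} and Gibbons and Solodukhin \cite{GS} computed the first curvature correction to $\Vol(p,q)$. It shows that Minkowskian volumes force $\Ric=0$. The next correction in vacuum was computed by Wang \cite{Wa}; see also Jacobson, Senovilla and Speranza \cite{JSS} for areas. One could approach the case $K=0$ of Theorem \ref{volume} through this correction, but we know of no statement of the result in the literature, and we do not use the correction. A different Lorentzian volume problem, for truncated light cones, was studied by Schimming \cite{Sc}.
\end{rem}

\begin{rem}\label{product}
Theorem \ref{volume} does not settle the Riemannian conjecture. In a product $(\mathbb R\times N,-dt^2+g_N)$, the diamond of $(0,x)$ and $(\tau,x)$ has volume $2\int_0^{\tau/2}\Vol B_N(x,r)\,dr$. So the hypothesis of Gray and Vanhecke controls only the diamonds at rest, while our proof uses highly boosted ones.
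\end{rem}

We next consider inequalities. A limit as $\tau\to0$ for small diamonds is taken with $p\in O$ fixed and with $q\in O$ arbitrary subject to $p\ll q$. Thus $q$ may approach the light cone of $p$ without approaching $p$. Recall that the \emph{null energy condition} asks that $\Ric(k,k)\ge0$ for every null vector $k$.

\begin{thm}\label{nec}
For a spacetime $(M^n,g)$, $n\ge3$, the following are equivalent.
\begin{enumerate}
\item[(i)] The null energy condition holds.
\item[(ii)] Each point has a neighborhood $O$ and a constant $K>0$ such that $\Vol(p,q)\ge V_K(\tau(p,q))$ for all $p\ll q$ in $O$.
\item[(iii)] $\liminf_{\tau\to0}\Vol(p,q)/V_0(\tau)\ge1$ for small diamonds.
\end{enumerate}
\end{thm}

The opposite inequality is rigid under a single integral condition. Here and below $R$ is the scalar curvature.

\begin{thm}\label{rigidity}
Let $(M^n,g)$ be a spacetime, $n\ge3$. Suppose that
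\begin{equation}\label{upper}
\limsup_{\tau\to0}\frac{\Vol(p,q)}{V_0(\tau)}\le1
\end{equation}
for small diamonds, and that
\begin{equation}\label{integral}
\int_M\big(n\Ric(T,T)+R\big)\,dvol\ge0
\end{equation}
for some smooth unit timelike vector field $T$. Then $g$ has constant sectional curvature. In particular, if $\Ric\ge0$ on timelike vectors and $\Vol(p,q)\le V_0(\tau)$ for small diamonds, then $g$ is flat.
\end{thm}

\begin{rem}
We shall see that (\ref{upper}) makes the integrand in (\ref{integral}) non-positive, so the integral is well defined in $[-\infty,0]$. Condition (\ref{integral}) cannot be omitted: $\mathbb R\times\mathbb H^{n-1}$ satisfies (\ref{upper}), by Theorem \ref{thin} and (\ref{first_null}) below. Also, one cannot take $K=0$ in Theorem \ref{nec} (ii). This follows from Remark \ref{product} and Bishop's inequality, with $N$ non-flat and of non-negative Ricci curvature. For $n\ge5$ one may take $N$ Ricci flat, which gives a vacuum example.
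\end{rem}

For the areas of the edges, dimension four is exceptional.

\begin{thm}\label{area}
Let $(M^n,g)$ be a spacetime, $n\ge3$.
\begin{enumerate}
\item[(i)] If $n\ne4$ and $\Area(p,q)=A_K(\tau)$ for small diamonds, then $g$ has constant sectional curvature $K$.
\item[(ii)] If $n=4$, then, with no curvature assumption, each point has a neighborhood and a constant $C$ such that
\[
\Area(p,q)\ge\pi\tau^2(1-C\tau^2)
\]
in this neighborhood. Moreover, $\lim_{\tau\to0}\Area(p,q)/(\pi\tau^2)=1$ for small diamonds if and only if $g$ is locally conformally flat.
\item[(iii)] For every smooth function $f>0$, the small diamonds of
\[
g=-du\,dv+f(u)^2(dy_1^2+dy_2^2)
\]
satisfy $\Area(p,q)=\pi\tau^2=A_0(\tau)$. This metric is not flat unless $f''\equiv0$.
\end{enumerate}
\end{thm}

We mention some further related work. Characterizations of the null energy condition by optimal transport are due to McCann \cite{Mc}, Ketterer \cite{Ke}, and Cavalletti, Manini and Mondino \cite{CMM}. Choquet-Bruhat, Chru\'sciel and Mart\'in-Garc\'ia \cite{CCM} proved an area comparison and rigidity theorem for the sections of a single light cone. The rescaling in our proof is Penrose's plane wave limit \cite{Pe}, written in normal coordinates. In Riemannian geometry, Csik\'os and Horv\'ath \cite{CH} obtained curvature information from the volumes of intersections of two balls, and diamonds near a light ray are analogous to intersections of nearly tangent balls.

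Section 2 collects the facts about curvature and Jacobi fields that we need. In Section 3 we compute the volumes and areas of diamonds near a null geodesic and prove Theorem \ref{nec}. Section 4 contains the proofs of Theorem \ref{rigidity} and Theorem \ref{volume}, and Section 5 the proof of Theorem \ref{area}.

\section{Preliminaries}

Our sign convention is that Jacobi fields satisfy $Y''+\Rm(Y,\gamma')\gamma'=0$. We begin with the known expansions along a fixed timelike geodesic.

\begin{thm}[\cite{My,GS}]\label{expansion}
Let $T\in T_pM$ be a future unit timelike vector and $q=\exp_p(\tau T)$. As $\tau\to0$,
\begin{align*}
\frac{\Vol(p,q)}{V_0(\tau)}&=1+\frac{n}{24(n+1)}\Big(\Ric(T,T)-\frac{R}{n+2}\Big)\tau^2+O(\tau^3),\\
\frac{\Area(p,q)}{A_0(\tau)}&=1+\frac{(n-4)\Ric(T,T)-R}{24(n-1)}\,\tau^2+O(\tau^3).
\end{align*}
In particular,
\begin{equation}\label{model}
\frac{V_K(\tau)}{V_0(\tau)}=1-\frac{n(n-1)}{12(n+2)}K\tau^2+O(\tau^3),\qquad
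\frac{A_K(\tau)}{A_0(\tau)}=1-\frac{n-2}{12}K\tau^2+O(\tau^3).
\end{equation}
\end{thm}

The next fact is well known (cf. \cite{Ha}). We include the short proof.

\begin{lem}\label{null_planes}
Let $\Rm$ be an algebraic curvature tensor on a Lorentzian vector space of dimension $n\ge3$. If $g(\Rm(y,k)k,y)=0$ whenever $k$ is null and $y\perp k$, then $\Rm$ has constant sectional curvature.
\end{lem}

\begin{proof}
Let $y$ be a unit spacelike vector. On the Lorentzian space $y^\perp$, the quadratic form $k\mapsto g(\Rm(y,k)k,y)$ vanishes on the null cone, so it equals $\lambda(y)g(k,k)$ for some number $\lambda(y)$. Thus every non-degenerate plane containing $y$ has curvature $\lambda(y)$. It follows that $\lambda(y)=\lambda(y')$ if $y$ and $y'$ span a non-degenerate plane. Such pairs are dense and $\lambda$ is continuous, so $\lambda$ is constant. Finally, every non-degenerate plane contains a spacelike vector.
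\end{proof}

Let $\eta$ be the Minkowski metric on $\mathbb R^n$. A \emph{frame} at $p$ is a linear isometry $e:(\mathbb R^n,\eta)\to T_pM$ which preserves the time orientation. We need the classical form of the metric in normal coordinates.

\begin{lem}\label{normal}
There are symmetric bilinear forms $B(e,z)$ on $\Lambda^2\mathbb R^n$, depending smoothly on the frame $e$ and on small $z\in\mathbb R^n$, such that
\[
\big((\exp_p\circ\, e)^*g\big)_z(\xi,\xi)=\eta(\xi,\xi)+B(e,z)(z\wedge\xi,z\wedge\xi).
\]
\end{lem}

\begin{proof}
Extend $e$ by parallel transport along $t\mapsto\exp_p(t\,e(z))$, and regard the curvature in this frame as a linear map $\Omega(t):\Lambda^2\mathbb R^n\to\mathfrak{so}(\eta)$. The left side is $\eta(Y(1),Y(1))$, where
\[
Y''=\Omega(t)(z\wedge Y)z,\qquad Y(0)=0,\quad Y'(0)=\xi.
\]
For $w\in\Lambda^2\mathbb R^n$ let $\Theta_w(t)\in\mathfrak{so}(\eta)$ solve
\[
\Theta_w''=\Omega(t)(tw+z\wedge\Theta_wz),\qquad \Theta_w(0)=\Theta_w'(0)=0.
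\]
Then $\Theta_w$ is linear in $w$ and smooth in $(e,z)$, and $Y(t)=t\xi+\Theta_{z\wedge\xi}(t)z$. With $\Theta=\Theta_{z\wedge\xi}(1)$ we get
\[
\eta(Y(1),Y(1))=\eta(\xi,\xi)+2\eta(\Theta z,\xi)+\eta(\Theta z,\Theta z).
\]
Since $\Theta$ is skew, $\eta(\Theta z,\xi)$ is a bilinear pairing of $\Theta$ with $z\wedge\xi$. Hence both of the last two terms have the required form.
\end{proof}

Now let $n\ge3$ and $m=n-2$. Lengths $|k|$ of tangent vectors refer to an auxiliary Riemannian metric. Let $k\in T_pM$ be a short future null vector, and let $\gamma(u)=\exp_p(uk)$ for $0\le u\le1$. The screen bundle $\gamma'^\perp/\mathbb R\gamma'$ has rank $m$ and a positive definite metric. In a parallel orthonormal basis of it, $Y\mapsto\Rm(Y,\gamma')\gamma'$ is a symmetric matrix $\mathcal R(u)$ with trace $\Ric(\gamma',\gamma')$. Let $J$ and $\bar J$ be the matrix solutions of $J''+\mathcal RJ=0$ with
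\[
J(0)=0,\quad J'(0)=I,\qquad \bar J(1)=0,\quad \bar J'(1)=-I.
\]
For $0<u<1$ define the symmetric matrices
\[
S_0=J'J^{-1},\qquad S_1=-\bar J'\bar J^{-1},\qquad S=S_0+S_1,\qquad \Sigma=u(1-u)S.
\]
They satisfy the Riccati equations
\begin{equation}\label{riccati}
S_0'=-S_0^2-\mathcal R,\qquad S_1'=S_1^2+\mathcal R.
\end{equation}
In Minkowski space $\Sigma\equiv I$. Part (ii) of the following lemma is Raychaudhuri's comparison, applied from both ends of $\gamma$.

\begin{lem}\label{comparison}
\begin{enumerate}
\item[(i)] Uniformly in $u$ and locally uniformly in $p$,
\begin{equation}\label{sigma}
\Sigma(u)=I-\tfrac13u(1-u)\mathcal R(0)+O(|k|^3).
\end{equation}
In particular $\Sigma$ is positive definite for short $k$.
\item[(ii)] If $k$ is short and $\Ric(\gamma',\gamma')\ge0$ along $\gamma$, then $\det\Sigma\le1$. If in addition $\det\Sigma(u)=1$ for some $u\in(0,1)$, then $\mathcal R(0)=0$.
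\end{enumerate}
\end{lem}

\begin{proof}
Put $P_0=S_0-I/u$ and $P_1=S_1-I/(1-u)$, so that
\[
\Sigma=I+u(1-u)(P_0+P_1).
\]
The Jacobi equation gives $J=u(I+O(u^2|k|^2))$ and $J'=I+O(u^2|k|^2)$. Hence $P_0=O(|k|^2)$, and likewise $P_1=O(|k|^2)$. Integrating (\ref{riccati}), we find
\begin{equation}\label{integrated}
\begin{aligned}
P_0(u)&=-\frac1{u^2}\int_0^us^2(P_0^2+\mathcal R)\,ds,\\
P_1(u)&=-\frac1{(1-u)^2}\int_u^1(1-s)^2(P_1^2+\mathcal R)\,ds.
\end{aligned}
\end{equation}
As $\mathcal R(s)=\mathcal R(0)+O(|k|^3)$, this proves (i).

If $\tr\mathcal R\ge0$, then (\ref{integrated}) gives $\tr P_0\le0$ and $\tr P_1\le0$. Therefore
\[
\det\Sigma\le(\tr\Sigma/m)^m\le1.
\]
Equality at $u$ forces $\tr P_0(u)=0$. By (\ref{integrated}) the symmetric matrix $P_0$ then vanishes on $(0,u]$, and so does $\mathcal R$ by (\ref{riccati}).
\end{proof}

\section{Proof of Theorem \ref{nec}}

We first describe the strategy. The null energy condition is a non-strict inequality, and the curvature may vanish to high order at a point. So the sign of a Taylor coefficient of the volume is not enough to give a bound in a neighborhood. Instead, we boost and dilate each small diamond until it is at rest and has duration one. The resulting metrics extend smoothly to the limiting case in which the two vertices are joined by a light ray. In this case we can compute the volume and the area exactly, and Lemma \ref{comparison} applies. Every small diamond differs from such a limit by a relative error $O(\tau^2)$.

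For $j\ge1$, let $\beta_j$ be the probability measure on $(0,1)$ proportional to $(u(1-u))^{j/2-1}du$. For a short future null vector $k$ define
\begin{equation}\label{VA}
\mathcal V(k)=\int_0^1(\det\Sigma)^{-1/2}\,d\beta_n,\qquad
\mathcal A(k)=\int_0^1\frac{\tr\Sigma}{m}(\det\Sigma)^{-1/2}\,d\beta_{m}.
\end{equation}
Since $\int u(1-u)\,d\beta_j=j/(4(j+1))$, formula (\ref{sigma}) gives
\begin{equation}\label{first_null}
\begin{aligned}
\mathcal V(k)&=1+\frac{n}{24(n+1)}\Ric(k,k)+O(|k|^3),\\
\mathcal A(k)&=1+\frac{n-4}{24(n-1)}\Ric(k,k)+O(|k|^3).
\end{aligned}
\end{equation}

Fix a smooth future unit timelike vector field $T$. If $p\ll q$, we can write
\begin{equation}\label{split}
\exp_p^{-1}q=a^2\,\frac{T+\nu}2+b^2\,\frac{T-\nu}2,\qquad a\ge b>0,
\end{equation}
with a unit vector $\nu\perp T$. Then $\tau(p,q)=ab$. We call $k=a^2(T+\nu)/2$ a \emph{leading null vector} of the pair $(p,q)$. Its length is comparable to $|\exp_p^{-1}q|$.

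\begin{thm}\label{thin}
Let $n\ge3$. Each point of $M$ has a neighborhood $O$ and a constant $C$ such that, for all $p\ll q$ in $O$ with leading null vector $k$,
\[
\left|\frac{\Vol(p,q)}{V_0(\tau)}-\mathcal V(k)\right|+\left|\frac{\Area(p,q)}{A_0(\tau)}-\mathcal A(k)\right|\le C\tau^2.
\]
\end{thm}

\begin{proof}
\textit{Step 1: rescaling.} Use coordinates $z=(u,v,y)\in\mathbb R\times\mathbb R\times\mathbb R^m$ with $\eta(z,z)=-uv+|y|^2$, and let $o=(1,1,0)$ be future directed. Let $\mathcal F$ be the set of frames $e$ with $e(o)=T$ whose base point $p$ lies in a small compact neighborhood of the given point. This set is compact. The vector (\ref{split}) equals $e(a^2,b^2,0)$ for some $e\in\mathcal F$, and then $k=e(a^2,0,0)$.

For real $a,b$ put
\[
L(u,v,y)=(a^2u,\,b^2v,\,ab\,y).
\]
Then $L^*\eta=a^2b^2\eta$ and $\Lambda^2L=ab\,N$, where $N$ multiplies the bivectors
\[
\partial_u\wedge\partial_v,\qquad\partial_u\wedge\partial_{y_i},\qquad\partial_v\wedge\partial_{y_i},\qquad\partial_{y_i}\wedge\partial_{y_j}
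\]
by $ab$, $a^2$, $b^2$ and $ab$, respectively. For small $a,b\ne0$ consider the metric
\[
h=h_{e,a,b}=(ab)^{-2}(\exp_p\circ\, e\circ L)^*g
\]
on the Euclidean ball $\{|z|\le10\}$. By Lemma \ref{normal},
\begin{equation}\label{h}
h_z(\xi,\xi)=\eta(\xi,\xi)+B(e,Lz)\big(N(z\wedge\xi),N(z\wedge\xi)\big).
\end{equation}
The right side is smooth in $(e,a,b,z)$, also where $ab=0$, and we use it to define $h$ there. In every $C^j$ norm in $z$ we have $h-\eta=O((a^2+b^2)^2)$.

For small $a,b$, any two points of $\{|z|\le5\}$ are joined by a unique $h$-geodesic close to the straight segment. These geodesics define a function $\Gamma_h$, smooth in the points and the parameters. They also define the diamond $D_h$ of $0$ and $o$ in $\{|z|\le5\}$. The corresponding closed diamond is close to the flat one, so it lies in $\{|z|<3\}$.

When $a,b>0$, the map $\exp_p\circ\,e\circ L$ takes $0$ to $p$, takes $o$ to $q$, and takes these geodesics to geodesics in $U$. The closed diamond of $p$ and $q$ is star-shaped in normal coordinates at $p$, since the causal relation in a convex neighborhood is transitive \cite[Chapter 14]{ON}. Its preimage therefore cannot leave $\{|z|<3\}$. So the map takes $D_h$ and its edge onto the diamond of $p,q$ and its edge.

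Let $W(e,a,b)$ be the $h$-volume of $D_h$ divided by $V_0(1)$. By scaling,
\begin{equation}\label{scaling}
\Vol(p,q)=W(e,a,b)\,V_0(\tau).
\end{equation}

\textit{Step 2: dependence on the parameters.} The volume of $D_h$ is smooth in the parameters for any smooth family of metrics close to $\eta$. To see this, use a partition of unity. Near a vertex, $D_h$ is a fixed cone in $h$-normal coordinates. Near any other boundary point, it is defined by the positivity of one or both of $\Gamma_h(0,\cdot)$ and $\Gamma_h(\cdot,o)$. The defining functions have independent differentials, so they can be taken as coordinates. In each case we integrate a smooth family of densities over a fixed set.

Thus $W$ is smooth. Apply the same observation to the family in which $N$ in (\ref{h}) is an independent small parameter. The normalized volume is then even in $N$ and equals $1$ at $N=0$. Hence $W-1=O((a^2+b^2)^2)$, and Taylor's formula gives $\partial_b^2W=O(a^2+b^2)$. Moreover $W$ is even in $b$, because the reflection $y\mapsto-y$ fixes $0$ and $o$ and pulls $h_{e,a,b}$ back to $h_{e,a,-b}$. So $\partial_bW(e,a,0)=0$. For $0\le b\le a$ we conclude that
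\begin{equation}\label{error}
|W(e,a,b)-W(e,a,0)|\le Cb^2(a^2+b^2)\le2C\tau^2.
\end{equation}
The edge of $D_h$ is a compact spacelike submanifold which depends smoothly on the parameters. So (\ref{scaling}) and (\ref{error}) have exact analogues for its area. It remains to compute the volume and the area at $b=0$.

\textit{Step 3: the limit diamond.} Fix $e$ and $a>0$. From now on let $h=h_{e,a,0}$ and $\gamma(u)=\exp_p(uk)$, and use the parallel screen basis with initial values $e(\partial_{y_i})$.

When $b=0$, the map $N$ annihilates $z\wedge\partial_v$. So (\ref{h}) gives
\begin{equation}\label{hv}
h(\partial_v,\cdot)=-\tfrac12du.
\end{equation}
Thus $\partial_v$ is future null, and $du>0$ on every future causal vector which is not parallel to $\partial_v$. In particular $0<u<1$ on $D_h$. Letting $b\to0$ in the definition of $h_{e,a,b}$, we also obtain, for $\xi=(0,0,\zeta)$,
\begin{equation}\label{hy}
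h_z(\xi,\xi)=g\big((d\exp_p)_{uk}\,e(\xi),(d\exp_p)_{uk}\,e(\xi)\big)=u^{-2}|J(u)\zeta|^2.
\end{equation}

Fix $z=(u,v,y)$ with $0<u<1$ and $|z|\le5$, and put
\[
\rho=v-\frac{|y|^2}{u},\qquad Y=\frac{J(u)y}{u}.
\]
Since $z$ is a normal coordinate, $\Gamma_h(0,z)=u\rho$. We claim that
\begin{equation}\label{gamma}
\frac{\Gamma_h(0,z)}{u}+\frac{\Gamma_h(z,o)}{1-u}=1-\langle S(u)Y,Y\rangle.
\end{equation}

For $b\ge0$ let $c_b(s)=\exp_p(s\,e(a^2,b^2,0))$ and $q_b=c_b(1)$. Keeping the number $u$ fixed, consider the function
\[
\Phi_b=\frac{\Gamma(p,\cdot)}{u}+\frac{\Gamma(\cdot,q_b)}{1-u}
\]
on $U$. At $c_b(u)$ the gradients of the two summands are $-2c_b'(u)$ and $2c_b'(u)$. Hence $c_b(u)$ is a critical point of $\Phi_b$, with critical value $\tau^2=a^2b^2$. As $b\to0$,
\[
Lz=u(a^2,b^2,0)+\tau(0,0,y)+O(\tau^2).
\]
The left side of (\ref{gamma}) is the limit of $\tau^{-2}\Phi_b(\exp_p e(Lz))$. By Taylor's formula it equals
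\[
1+\tfrac12\nabla^2\Phi_0(\widehat Y,\widehat Y),\qquad \widehat Y=(d\exp_p)_{uk}\,e(0,0,y).
\]
The vector $\widehat Y$ is orthogonal to $\gamma'(u)$, and its screen components are $Y$. Let $Z$ be the Jacobi field along $\gamma$ with $Z(0)=0$ and $Z(u)=\widehat Y$. It is orthogonal to $\gamma'$, and the usual Hessian formula gives
\[
\nabla^2\Gamma(p,\cdot)(\widehat Y,\widehat Y)=-2u\,g(Z'(u),Z(u))=-2u\langle S_0Y,Y\rangle.
\]
In the same way, $\nabla^2\Gamma(\cdot,q_0)(\widehat Y,\widehat Y)=-2(1-u)\langle S_1Y,Y\rangle$. This proves (\ref{gamma}). Consequently
\begin{equation}\label{limit_diamond}
D_h=\big\{0<u<1,\ \ 0<\rho<1-\langle S(u)Y,Y\rangle\big\}.
\end{equation}
Here the set on the right does lie in $\{|z|<5\}$, because $\Sigma$ and $J/u$ are close to $I$.

\textit{Step 4: the volume.} By (\ref{hv}) and (\ref{hy}), the volume element of $h$ is
\[
\tfrac12u^{-m}\det J\,du\,dv\,dy=\tfrac12\,du\,d\rho\,dY.
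\]
Let $\omega_m$ be the volume of the unit ball of $\mathbb R^m$. From (\ref{limit_diamond}),
\[
\Vol_h(D_h)=\frac12\int_0^1\!\int_{\mathbb R^m}\big(1-\langle SY,Y\rangle\big)_+\,dY\,du=\frac{\omega_m}{n}\int_0^1(\det S)^{-1/2}\,du.
\]
Dividing by the same expression with $\Sigma=I$, we get $W(e,a,0)=\mathcal V(k)$.

\textit{Step 5: the area.} By (\ref{hv}), a point of the edge with $u\notin(0,1)$ lies on the line through $0$ or through $o$ in the direction $\partial_v$. These null lines meet the spacelike edge in finitely many points, which we may ignore. The rest of the edge is given by $\rho=0$ and $\langle SY,Y\rangle=1$. In terms of $\theta=y/u$, it consists of the points
\[
z=u\,(1,|\theta|^2,\theta)\quad\text{with}\quad\langle G(u)\theta,\theta\rangle=1,\qquad G=J^{\mathsf T}SJ.
\]
By (\ref{riccati}),
\[
G'=J^{\mathsf T}\big(S_0S+SS_0+S_1^2-S_0^2\big)J=J^{\mathsf T}S^2J>0.
\]
Also $G\to0$ as $u\to0$, and all eigenvalues of $G$ tend to infinity as $u\to1$. So this part of the edge is a graph $u=u(\theta)$ over $\mathbb R^m\setminus\{0\}$.

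The radial direction is null and orthogonal to the light cone of $0$. Together with (\ref{hv}) and (\ref{hy}), this shows that the induced metric of the graph is $|J(u(\theta))\,d\theta|^2$. Its area element is therefore $\det J(u(\theta))\,d\theta$. The set $\{\theta:u(\theta)>s\}$ has Lebesgue measure $\omega_m(\det G(s))^{-1/2}$, and
\[
-\frac{d}{ds}(\det G)^{-1/2}=\frac12\tr(G^{-1}G')(\det G)^{-1/2}=\frac{\tr S}{2\det J}(\det S)^{-1/2}.
\]
Hence the area of the edge is
\[
\frac{\omega_m}2\int_0^1\tr S\,(\det S)^{-1/2}\,du.
\]
Dividing by the value for $\Sigma=I$, we get $\mathcal A(k)$. With (\ref{scaling}), (\ref{error}) and their analogues for the area, the theorem follows.
\end{proof}

\begin{rem}\label{all_k}
Keep $a$ and $\nu$ fixed in (\ref{split}) and let $b\to0$. Then $\tau\to0$ while $k$ stays fixed. So, for every sufficiently short future null vector $k$, the numbers $\mathcal V(k)$ and $\mathcal A(k)$ are limits of $\Vol(p,q)/V_0(\tau)$ and $\Area(p,q)/A_0(\tau)$ along a family of small diamonds with $\tau\to0$.
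\end{rem}

\begin{proof}[Proof of Theorem \ref{nec}]
Assume (i). Lemma \ref{comparison} (ii) gives $\mathcal V(k)\ge1$ for all short future null vectors $k$. By Theorem \ref{thin},
\[
\Vol(p,q)\ge(1-C\tau^2)V_0(\tau)
\]
near any given point. Choose $K>0$ with $\frac{n(n-1)}{12(n+2)}K>C$ and shrink the neighborhood. Then (ii) follows from (\ref{model}).

By (\ref{model}) again, (ii) implies (iii).

If (iii) holds, then $\mathcal V(k)\ge1$ for short $k$ by Remark \ref{all_k}. Replace $k$ by $\varepsilon k$ in (\ref{first_null}) and let $\varepsilon\to0$. We get $\Ric(k,k)\ge0$, which is (i).
\end{proof}

\section{Proofs of Theorem \ref{rigidity} and Theorem \ref{volume}}

To pass from the integral condition (\ref{integral}) to a pointwise one, we use an expansion to fix the sign of the integrand. This step is as in Cheng's local rigidity theorems for scalar curvature \cite{Ch}.

\begin{lem}\label{equality}
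Let $n\ge3$. Suppose that the null energy condition holds, and that at each point $\mathcal V(k)\le1$ for all sufficiently short future null vectors $k$. Then $g$ has constant sectional curvature.
\end{lem}

\begin{proof}
By Lemma \ref{comparison} (ii), the integrand of $\mathcal V(k)$ is at least $1$. So it is identically $1$, and the same lemma gives $\mathcal R(0)=0$. This means that $g(\Rm(y,k)k,y)=0$ for all $y\perp k$. By homogeneity this holds for every null vector $k$. Lemma \ref{null_planes} shows that the sectional curvature is constant at each point. By Schur's lemma it is constant on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigidity}]
By (\ref{upper}) and Remark \ref{all_k}, $\mathcal V(k)\le1$ for short $k$. Then (\ref{first_null}) gives $\Ric(k,k)\le0$ for every null vector $k$. The average of $\Ric(T+\nu,T+\nu)$ over the unit vectors $\nu\perp T$ is
\[
\Ric(T,T)+\frac{R+\Ric(T,T)}{n-1}=\frac{n\Ric(T,T)+R}{n-1}.
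\]
So the integrand in (\ref{integral}) is continuous and non-positive, and it must vanish. Each of the non-positive numbers $\Ric(T+\nu,T+\nu)$ then vanishes too. Thus the null energy condition holds, and $g$ has constant curvature $K$ by Lemma \ref{equality}.

Now suppose that $\Ric\ge0$ on timelike vectors and $\Vol(p,q)\le V_0(\tau)$ for small diamonds. By continuity the null energy condition holds. So $g$ has constant curvature $K$, as above. Since $\Ric(T,T)=-(n-1)K$, we have $K\le0$. The volume bound and (\ref{model}) give $K\ge0$. Hence $g$ is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
Let $n\ge3$, and suppose that $\Vol(p,q)=F(p,\tau)$ for small diamonds. Taking $q=\exp_p(\tau T)$, we see that $F(p,\tau)/V_0(\tau)\to1$ as $\tau\to0$. By Remark \ref{all_k}, $\mathcal V(k)=1$ for all short future null vectors $k$. So $\Ric(k,k)=0$ by (\ref{first_null}), and $g$ has constant curvature by Lemma \ref{equality}. If $F=V_K$, then (\ref{model}) shows that this constant is $K$.

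If $n=2$, then $\Ric=\kappa g$ and $R=2\kappa$ for a function $\kappa$. Comparing the coefficients of $\tau^2$ in Theorem \ref{expansion} gives $\kappa\equiv K$.
\end{proof}

\section{The rigidity theorem for areas and the case $n=4$}

By the inequality of arithmetic and geometric means, the integrand of $\mathcal A(k)$ satisfies
\begin{equation}\label{amgm}
\frac{\tr\Sigma}{m}(\det\Sigma)^{-1/2}\ge(\det\Sigma)^{\frac1m-\frac12},
\end{equation}
with equality if and only if $\Sigma$ is a multiple of $I$. The exponent on the right vanishes exactly when $n=4$.

\begin{proof}[Proof of Theorem \ref{area}]
(i) By the hypothesis and Remark \ref{all_k}, $\mathcal A(k)=1$ for short $k$. As $n\ne4$, (\ref{first_null}) gives $\Ric(k,k)=0$ for every null vector $k$.

If $n=3$, then $\mathcal R(0)$ is a $1\times1$ matrix with trace zero, so $\mathcal R(0)=0$. If $n\ge5$, the exponent in (\ref{amgm}) is negative, and $\det\Sigma\le1$ by Lemma \ref{comparison} (ii). So the right side of (\ref{amgm}) is at least $1$. Since $\mathcal A(k)=1$, we get $\det\Sigma\equiv1$, and again $\mathcal R(0)=0$.

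In both cases $g$ has constant curvature by Lemma \ref{null_planes} and Schur's lemma. By (\ref{model}) the constant is $K$.

(ii) Here $m=2$ and $A_0(\tau)=\pi\tau^2$. By (\ref{amgm}), $\mathcal A(k)\ge1$, and the area bound follows from Theorem \ref{thin}.

On the screen space of a null vector, the part of $\Rm$ built from $\Ric$ and $g$ contributes a multiple of $I$ to $\mathcal R$. The Weyl tensor contributes the trace-free part of $\mathcal R$. If $g$ is locally conformally flat, then $\mathcal R$, $J$, $\bar J$ and $\Sigma$ are therefore multiples of $I$. So $\mathcal A(k)=1$, and the limit of $\Area(p,q)/(\pi\tau^2)$ is $1$ by Theorem \ref{thin}.

Conversely, suppose that this limit is $1$. Then $\mathcal A(k)=1$ for short $k$ by Remark \ref{all_k}, so $\Sigma$ is a multiple of $I$. Replace $k$ by $\varepsilon k$ in (\ref{sigma}) and let $\varepsilon\to0$. It follows that $\mathcal R(0)$ is a multiple of $I$. Hence the Weyl tensor satisfies the hypothesis of Lemma \ref{null_planes}. It has constant sectional curvature and is trace-free, so it vanishes.

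(iii) Introduce a coordinate $s$ with $ds=f(u)^{-2}du$. Then
\[
g=f^2\eta,\qquad\eta=-ds\,dv+|dy|^2.
\]
Let $\Delta u,\Delta s,\Delta v,\Delta y$ be the differences of the coordinates of $q$ and $p$. Parametrize the $g$-geodesic from $p$ to $q$ by $[0,1]$. Along it $\dot u$ and $f^2\dot y$ are constant, so $\dot u=\Delta u$ and $f^2\dot y=(\Delta u/\Delta s)\Delta y$. Integrating $\dot u\dot v-f^2|\dot y|^2$ over $[0,1]$, we get
\begin{equation}\label{duration}
\tau^2=\Delta u\,\Delta v-\frac{\Delta u}{\Delta s}|\Delta y|^2=\frac{\Delta u}{\Delta s}\,\tau_0^2,
\end{equation}
where $\tau_0$ is the time separation of $p$ and $q$ for $\eta$.

Light cones are conformally invariant, so the edge is the same for $g$ and $\eta$. For $\eta$ it is a round two-sphere of radius $\tau_0/2$, centered at the midpoint of $p$ and $q$ and orthogonal to $q-p$. Since $ds$ is a null covector, its restriction to $(q-p)^\perp$ has length $\Delta s/\tau_0$. Hence $s$ is an affine function on this sphere with range $[s(p),s(q)]$. By Archimedes' theorem, $s$ is uniformly distributed with respect to the $\eta$-area. The area element of $g$ is $f^2$ times that of $\eta$. Using (\ref{duration}), we conclude that
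\[
\Area(p,q)=\frac{\pi\tau_0^2}{\Delta s}\int_{s(p)}^{s(q)}f^2\,ds=\pi\tau_0^2\,\frac{\Delta u}{\Delta s}=\pi\tau^2.
\]
Finally $\Ric=-2(f''/f)\,du^2$, so $g$ is not flat unless $f''\equiv0$.
\end{proof}

\begin{rem}
By Theorem \ref{area} (ii) and Theorem \ref{expansion}, a four-dimensional spacetime with Minkowskian edge areas is locally conformally flat and has $R=0$. We do not know whether every such spacetime is locally a plane wave as in Theorem \ref{area} (iii).
\end{rem}

\end{document}
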